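\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Exp{{\mathbb E}}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Var{\mathop{\rm Var}\nolimits}

\begin{document}

\title{A short proof of the limit\\of the smallest singular value\\under a second moment assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $A_m$ be the upper left $N_m\times m$ corner of an infinite array of i.i.d.\ centered
real random variables of variance one, where $m/N_m\to z\in(0,1)$. Tikhomirov proved that
the smallest singular value of $N_m^{-1/2}A_m$ tends to $1-\sqrt z$ almost surely.
We deduce this theorem from the Mar\v cenko--Pastur law by applying the inequalities of
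Markov and Jensen to one Gaussian integral. The proof does not use the Bai--Yin theorem,
truncation of the entries, nets or rank one updates.
\end{abstract}

\section{Introduction}

Let $B$ be a real $N\times m$ matrix with $N\ge m$. Its {\it smallest singular value} is
$$s_m(B)=\min_{\|y\|=1}\|By\|=\sqrt{\lambda_{\min}(B^TB)}.$$
This note concerns the limit of $s_m(B)/\sqrt N$ when the entries of $B$ are i.i.d.\
and the two dimensions grow proportionally.

Bai and Yin \cite{BY} found this limit by the moment method, for entries with a
finite fourth moment. For the {\it largest} singular value the fourth moment cannot be
dispensed with \cite{YBK}, \cite{BSY}. The smallest one is less sensitive to heavy tails,
as the non-asymptotic bounds of \cite{SV}, \cite{KM}, \cite{O}, \cite{Yaskov} show,
and Tikhomirov \cite{T} proved that a finite variance is enough:

\begin{theor}[Tikhomirov]\label{main}
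Suppose that the real random variables $a_{ij}$ $(i,j\ge1)$ are i.i.d.\ with
$\Exp a_{11}=0$ and $\Exp a_{11}^2=1$, and that the integers $N_m$ satisfy
$m/N_m\to z\in(0,1)$. Put $A_m=(a_{ij})_{i\le N_m,\,j\le m}$. Then
$$\lim_{m\to\infty}\frac{s_m(A_m)}{\sqrt{N_m}}=1-\sqrt z\quad\mbox{almost surely}.$$
\end{theor}

The proof in \cite{T} applies the Bai--Yin theorem to truncated entries. It then controls
the remainder, whose norm may be large, by deleting rows and by a net argument based on a
three-part decomposition of the sphere. Chafa\"\i\ and Tikhomirov \cite{CT} gave a second
approach, which refines the rank one update method of Srivastava and Vershynin \cite{SV}.
It adds the rows one at a time while moving a barrier, and needs tail estimates for
projections of the rows and additional ``regularity shifts''. It covers
dependent coordinates, but gives convergence in probability only.

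We give a shorter proof of Theorem~\ref{main}. The only fact about random matrices that we
quote is the Mar\v cenko--Pastur law. That law is insensitive to any $o(m)$ of the
eigenvalues, and in \cite{T} and \cite{CT} it supplies the easy bound
$\limsup N_m^{-1/2}s_m(A_m)\le1-\sqrt z$.

Here is the idea. We integrate $\exp(-\|A_my\|^2/2)$, divided by its expectation, against a
Gaussian measure in $y$. The integral has mean one, so it is not exponentially large.
We bound it from below by passing to a second Gaussian measure, whose covariance is a
regularized resolvent of $A_m^TA_m$. By the Mar\v cenko--Pastur law, this bound is already
$\exp(-o(m))$. Now move the center of the second measure a distance $\sqrt q$ along the
bottom eigenvector. If the eigenvalue lies below the edge of the limiting spectrum, the exponent
gains a positive multiple of $qm$. The eigenvector may be localized, so that the central
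limit theorem does not apply to it, but this costs only $o(q)m$, because the entries have the
same first two moments as a Gaussian. For small $q$ we get a contradiction.

Two of the ingredients are borrowed. The change of measure (Proposition~\ref{change}) is an
instance of the PAC-Bayesian inequality. Following Audibert and Catoni \cite{AC}, Oliveira
\cite{O} and Mourtada \cite{M} used that inequality to bound the smallest eigenvalue;
their smoothing measures are isotropic, and their constants are not sharp.
Detecting an outlier by comparing a spherical integral with its expectation is the method of
Guionnet and Husson \cite{GH} for large deviations of sub-Gaussian matrices. It rests on the
asymptotics of Guionnet and Ma\"\i da \cite{GM}, where Gaussian measures with
resolvent covariance appear; for the role of localized vectors in that method, see
\cite{AGH}, \cite{CDG}. What we add is the observation that a resolvent covariance together
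with an {\it infinitesimal} shift yields the exact edge from two moments.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm and for the operator norm, and $\|\cdot\|_\infty$
for the maximum norm. The assumptions of Theorem~\ref{main} are in force throughout.
We abbreviate $N=N_m$, take $m$ so large that $N\ge m$, and set
$$T_m=\frac1N A_m^TA_m,\qquad r=(1-\sqrt z)^2,\qquad R=(1+\sqrt z)^2.$$
Thus our goal is to show that $\lambda_{\min}(T_m)\to r$ almost surely.

\begin{theor}[{Mar\v cenko--Pastur law; \cite{MP}, \cite{Y}, \cite[Theorem~3.6]{BS}}]\label{MP law}
Almost surely, the empirical distribution of the eigenvalues of $T_m$ converges weakly to
the probability measure
$$d\mu(t)=\frac{\sqrt{(R-t)(t-r)}}{2\pi zt}\,dt,\qquad r\le t\le R.$$
\end{theor}

\begin{rem}\label{test functions}
Since $\mu([r,r+\varepsilon))>0$ for all $\varepsilon>0$, the theorem gives
$\limsup\lambda_{\min}(T_m)\le r$ a.s. It also implies that, almost surely,
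\begin{equation}\label{linear stat}
\frac1N\tr F(T_m)\longrightarrow z\int F\,d\mu
\end{equation}
for every continuous $F:[0,\infty)\to\R$ with $F(t)=o(t)$ as $t\to\infty$.
Indeed, $N^{-1}\tr T_m\le N^{-2}\sum_{i,j\le N}a_{ij}^2\to1$ by the strong law of large
numbers, so the eigenvalues exceeding $K$ contribute at most
$(1+o(1))\sup_{t>K}|F(t)|/t$ to the left side.
\end{rem}

We also need two known identities for $\mu$.

\begin{lemma}\label{identities}
Let $\ell<r$ and $\sigma=\sigma(\ell)=\int(t-\ell)^{-1}d\mu(t)>0$. Then
\begin{align}
\ell+\frac1\sigma&=\frac1{1+z\sigma},\label{stieltjes}\\
1+\ell\sigma+\int\ln\bigl(\sigma(t-\ell)\bigr)\,d\mu(t)&=\frac1z\ln(1+z\sigma).\label{log}
\end{align}
\end{lemma}
\begin{proof}
Identity \eqref{stieltjes} is a rearrangement of the classical equation
$z\ell\sigma^2+(\ell+z-1)\sigma+1=0$ for the Stieltjes transform of $\mu$
(see \cite[Lemma~3.11]{BS}; it passes from the upper half-plane to real $\ell<r$ by continuity).
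The derivatives in $\ell$ of the two sides of \eqref{log} are $\sigma'(\ell+1/\sigma)$
and $\sigma'/(1+z\sigma)$, and they agree by \eqref{stieltjes}.
As $\ell\to-\infty$ we have $\sigma\to0$ and $\ell\sigma\to-1$, so both sides of \eqref{log}
tend to zero.
\end{proof}

\section{Laplace transforms of squared linear forms}

For $y\in\R^m$ define
$$\psi(y)=\Exp\exp\Bigl(-\frac12\Bigl(\sum_{j=1}^m a_{1j}y_j\Bigr)^2\Bigr).$$
Note that $e^{-\|y\|^2/2}\le\psi(y)\le1$, by Jensen's inequality. For Gaussian entries,
$\psi(y)=(1+\|y\|^2)^{-1/2}$. The usual proof of the central limit theorem bounds the error in
the general case.

\begin{lemma}\label{clt}
There is a non-decreasing function $\omega:[0,\infty)\to[0,4]$, depending only on the law
of $a_{11}$, such that $\omega(t)\to0$ as $t\to0$ and, for all $m$ and all $u,w\in\R^m$,
$$\psi(u+w)\le\bigl(1+\|u+w\|^2\bigr)^{-1/2}+\|u\|^2\omega(\|u\|_\infty)+\|w\|^2\omega(\|w\|_\infty).$$
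\end{lemma}
\begin{proof}
Let $\varphi$ be the characteristic function of $a_{11}$. Put $\delta(0)=0$ and
$$\delta(t)=\sup_{0<|\tau|\le t}\tau^{-2}\bigl|\varphi(\tau)-e^{-\tau^2/2}\bigr|,\qquad t>0.$$
Both $\varphi(\tau)$ and $e^{-\tau^2/2}$ lie within $\tau^2/2$ of $1$, and both equal
$1-\tau^2/2+o(\tau^2)$ near zero. Hence $\delta\le1$ and $\delta(t)\to0$ as $t\to0$.

Let $y=u+w$, and let $g$ be a standard Gaussian variable. Since $e^{-x^2/2}=\Exp e^{igx}$,
$$\psi(y)=\Exp\prod_{j}\varphi(gy_j),\qquad\mbox{while}\qquad
(1+\|y\|^2)^{-1/2}=\Exp\prod_{j}e^{-g^2y_j^2/2}.$$
All the factors have modulus at most one, so replacing them one at a time gives
$$\psi(y)-(1+\|y\|^2)^{-1/2}\le\sum_{j}y_j^2\,\Exp\bigl[g^2\delta(|gy_j|)\bigr].$$
Set $\omega(t)=4\,\Exp[g^2\delta(2|g|t)]$; it tends to zero with $t$ by dominated convergence.
As $|y_j|\le2\max(|u_j|,|w_j|)$, the $j$-th term of the last sum is at most
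$u_j^2\omega(\|u\|_\infty)+w_j^2\omega(\|w\|_\infty)$.
\end{proof}

We apply this with $w$ a Gaussian vector, whose coordinates are all small, and with $u$
an arbitrary short vector.

\begin{lemma}\label{average}
For each $m$, let $Y_m$ be a Gaussian vector in $\R^m$ with mean $u_m$ and covariance
matrix $\Sigma_m$. Assume that $\|u_m\|^2=q$, $\|\Sigma_m\|\to0$ and $\tr\Sigma_m\to\kappa<\infty$. Then
$$\limsup_{m\to\infty}\Exp\psi(Y_m)\le(1+\kappa+q)^{-1/2}+q\,\omega(\sqrt q).$$
\end{lemma}
\begin{proof}
Let $W_m=Y_m-u_m$. Since $\tr\Sigma_m^2\le\|\Sigma_m\|\tr\Sigma_m\to0$, the three quantities
\begin{gather*}
\Var\|W_m\|^2=2\tr\Sigma_m^2,\qquad
\Exp\langle u_m,W_m\rangle^2\le q\|\Sigma_m\|,\\
\Exp\|W_m\|_\infty^4\le3\sum_j(\Sigma_m)_{jj}^2\le3\tr\Sigma_m^2
\end{gather*}
tend to zero. Therefore $\|Y_m\|^2\to\kappa+q$ and $\|W_m\|^2\omega(\|W_m\|_\infty)\to0$ in
probability. Now use Lemma~\ref{clt}, the bounds $\|u_m\|_\infty\le\sqrt q$ and $\psi\le1$,
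and bounded convergence.
\end{proof}

\section{Change of measure and proof of Theorem~\ref{main}}

In the next statement $\Exp_Y$ denotes expectation over an auxiliary vector $Y$, with the
matrix $A_m$ held fixed. The exceptional event does not depend on $u$ and $G$, so these
may be chosen after looking at $A_m$.

\begin{prop}\label{change}
Fix $\sigma>0$ and put $B_m=T_m+\sigma^{-1}I$. Almost surely, the following holds for all large $m$.
For every $u\in\R^m$ and every positive definite $m\times m$ matrix $G$, the Gaussian vector
$Y$ with mean $u$ and covariance $G/N$ satisfies
$$\langle B_mu,u\rangle+\frac1N\Bigl(\tr(B_mG)-m-\ln\det\frac G\sigma\Bigr)
\ge-2\ln\Exp_Y\psi(Y)-\frac{4\ln m}N.$$
\end{prop}
\begin{proof}
Let $p$ be the centered Gaussian density on $\R^m$ with covariance $(\sigma/N)I$, and let
$$Z_m=\int_{\R^m}\frac{e^{-\|A_my\|^2/2}}{\psi(y)^N}\,p(y)\,dy.$$
The rows of $A_m$ are i.i.d., so $\Exp Z_m=1$. By Markov's inequality and the
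Borel--Cantelli lemma, almost surely $Z_m\le m^2$ for all large $m$.

Let $\rho$ be the density of $Y$. Writing $Z_m$ as an integral against $\rho$ and using
Jensen's inequality, we get
$$\ln Z_m\ge-\frac12\,\Exp_Y\|A_mY\|^2-N\,\Exp_Y\ln\psi(Y)+\Exp_Y\ln\frac{p(Y)}{\rho(Y)}.$$
Here $\Exp_Y\ln\psi(Y)\le\ln\Exp_Y\psi(Y)$, and the formula for a Gaussian density gives
$$\Exp_Y\ln\frac{p(Y)}{\rho(Y)}=-\frac N{2\sigma}\,\Exp_Y\|Y\|^2+\frac m2+\frac12\ln\det\frac G\sigma.$$
Finally,
$$\Exp_Y\Bigl(\|A_mY\|^2+\frac N\sigma\|Y\|^2\Bigr)=N\,\Exp_Y\langle B_mY,Y\rangle
=N\langle B_mu,u\rangle+\tr(B_mG).$$
Combine these relations with $\ln Z_m\le2\ln m$ and multiply by $2/N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Remark~\ref{test functions}, it is enough to show that for each fixed $\ell<r$,
$$\lambda:=\liminf_{m\to\infty}\lambda_{\min}(T_m)\ge\ell\quad\mbox{almost surely};$$
we may then let $\ell$ increase to $r$ along a sequence.
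Take $\sigma=\sigma(\ell)$ from Lemma~\ref{identities}, and fix a realization of the array
for which \eqref{linear stat} and the conclusion of Proposition~\ref{change} hold.

Let $q>0$, and let $v_m$ be a unit eigenvector of $T_m$ for its smallest eigenvalue.
We apply Proposition~\ref{change} with
$$u=\sqrt q\,v_m,\qquad G=f(T_m),\qquad\mbox{where}\quad f(t)=\frac1{\max(t,r)-\ell},$$
and denote the corresponding Gaussian vector by $Y_m$. The result is
\begin{equation}\label{key}
q\Bigl(\lambda_{\min}(T_m)+\frac1\sigma\Bigr)+\frac1N\tr F(T_m)
\ge-2\ln\Exp_Y\psi(Y_m)-\frac{4\ln m}N,
\end{equation}
where $F(t)=(t+1/\sigma)f(t)-1-\ln(f(t)/\sigma)$.

The function $F$ is continuous on $[0,\infty)$ and grows logarithmically. For $t\ge r$ it equals
$$\frac{\ell+1/\sigma}{t-\ell}+\ln\bigl(\sigma(t-\ell)\bigr).$$
Hence, by \eqref{linear stat} and \eqref{log},
$$\frac1N\tr F(T_m)\longrightarrow\ln(1+z\sigma).$$
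Next, $\|G/N\|\le1/(N(r-\ell))\to0$, and $\tr(G/N)\to z\sigma$ by \eqref{linear stat}.
So Lemma~\ref{average} applies with $\kappa=z\sigma$, and letting $m\to\infty$ in \eqref{key} gives
$$q\Bigl(\lambda+\frac1\sigma\Bigr)+\ln(1+z\sigma)
\ge-2\ln\Bigl((1+z\sigma+q)^{-1/2}+q\,\omega(\sqrt q)\Bigr).$$
This holds for every $q>0$. As $q\to0$, the right side equals
$$\ln(1+z\sigma)+\frac q{1+z\sigma}+o(q).$$
Cancel the logarithms, divide by $q$ and let $q\to0$. By \eqref{stieltjes},
$$\lambda\ge\frac1{1+z\sigma}-\frac1\sigma=\ell,$$
as required.
\end{proof}

\end{document}
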